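# A short proof of uniform ergodicity for branching processes with immigration, predation and competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Wang proved that a two-species continuous-state branching process with immigration, predation and competition is uniformly ergodic in total variation. We give a short proof. One application of Itô's formula to $e^{-\lambda_tD_t}$, where $D$ is the gap between two solutions and $\lambda$ runs from $0$ to $\infty$ in finite time, bounds the probability of coalescence from below uniformly in the starting points. Using this bound once for each species gives the theorem. The proof needs only Grey's condition, which is weaker than the original assumption on the noise.

## 1. Introduction

### The model and the theorem

For $i=1,2$, let $W_i(dt,du)$ be a white noise with intensity $dt\,du$, and let $N_i(dt,d\xi,du)$ be a Poisson random measure on $(0,\infty)^3$ with intensity $dt\,n_i(d\xi)\,du$, where $\int(\xi\wedge\xi^2)\,n_i(d\xi)<\infty$. The four noises are independent. Let $(\mathcal F_t)$ be their augmented filtration, and let $\tilde N_i$ be the compensated measures. For a nonnegative adapted càdlàg process $U$, write

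$$
dM^i_t(U)=\sqrt{2\sigma_i}\int_0^{U_t}W_i(dt,du)+\int_0^\infty\!\!\int_0^{U_{t-}}\xi\,\tilde N_i(dt,d\xi,du).
$$

The *CBIPC-process* of [1] is the Markov process on $\mathbb R_+^2$ defined as the unique nonnegative strong solution of

$$
\begin{aligned}
dX_t&=\big(a_1X_t-b_1X_t^{\alpha_1}+\gamma_1\big)\,dt+dM^1_t(X),\\
dY_t&=\big((a_2+kX_t)Y_t-b_2Y_t^{\alpha_2}+\gamma_2\big)\,dt+dM^2_t(Y).
\end{aligned}\tag{1}
$$

Here $b_i,\alpha_i,\gamma_i>0$, $\sigma_i\ge0$ and $a_i,k\in\mathbb R$. The first equation is autonomous, and its strong solution from a fixed point is a functional of $(W_1,N_1)$; see [2, Theorem 2.5]. Let $(P_t)$ be the transition semigroup of (1), and let $\|\cdot\|$ be the total variation norm. The branching mechanisms are

$$
\psi_i(\ell)=\sigma_i\ell^2+\int_0^\infty\big(e^{-\ell\xi}-1+\ell\xi\big)\,n_i(d\xi),\qquad \ell\ge0 .
$$

**Theorem.** *Suppose that, for $i=1,2$, we have $\alpha_i>1$ and Grey's condition*

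$$
\int_1^\infty\frac{d\ell}{\psi_i(\ell)}<\infty .\tag{G}
$$

*Then $(P_t)$ has a unique stationary distribution $\pi$, and there are $C,\kappa>0$ such that*

$$
\|\mu P_t-\pi\|\le Ce^{-\kappa t}
$$

*for all $t\ge0$ and all probability measures $\mu$ on $\mathbb R_+^2$.*

Chen, Li and Wang [1, Theorem 1.2] prove this with (G) replaced by the following assumption:

$$
\sigma_i>0,\quad\text{or}\quad \int_{(0,x]}\xi^2\,n_i(d\xi)\ge C_ix^{2-\theta_i}\ \text{ for all }x\in(0,1],\tag{H}
$$

where $C_i>0$ and $\theta_i\in(1,2)$. **Condition (H) implies (G).** If $\sigma_i>0$, then $\psi_i(\ell)\ge\sigma_i\ell^2$. Otherwise, $e^{-u}-1+u\ge u^2/3$ on $[0,1]$ gives

$$
\psi_i(\ell)\ge\frac{\ell^2}{3}\int_{(0,1/\ell]}\xi^2\,n_i(d\xi)\ge\frac{C_i}{3}\,\ell^{\theta_i},\qquad \ell\ge1 .
$$

So the theorem above contains theirs.

The converse implication fails. Take $\sigma_i=0$ and $n_i(d\xi)=\xi^{-2}\log(1/\xi)\,d\xi$ on $(0,1)$. The integral in (H) equals $x\log(e/x)$, so (H) fails. Integrating over $\xi>2/\ell$ gives $\psi_i(\ell)\ge\frac{\ell}{4}\log^2(\ell/2)$ for $\ell\ge2$, so (G) holds.

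### Previous work

Condition (G) is Grey's criterion for extinction in finite time [3]. Li and Ma [4] used it, with a coupling, to prove exponential ergodicity of subcritical branching processes with immigration. For one species with competition or nonlinear rates, exponential ergodicity was proved by Li and Wang [5], by Li, Li, Wang and Zhou [6], and by Li, Zheng and Zhou [7]. Ji, Xiong, Xu and Yang [8] study invariant measures for related systems with two-way interaction.

For the system (1), the only proof of uniform ergodicity that I know is the one in [1]. I keep its outline: drive two copies with the same noise, couple $X$ first and $Y$ second, and use the independence of the two species' noises.

### What is new

Apart from the weaker hypothesis, the contribution is the proof, which replaces all the estimates of [1].

| In [1] | Here |
|---|---|
| Two auxiliary equations and their local comparison principles (Lemmas 3.3, 3.4) | Not needed, since we work with the gap itself |
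| A three-piece Lyapunov function, its regularization, and generator estimates in three regions (Lemma 3.5, Propositions 3.6, 1.8) | The function $e^{-\lambda_tD_t}$ and the inequality $\inf_{v\ge0}(bv^\alpha-Kv)>-\infty$ |
| Return and exit time estimates for $X$ (Proposition 1.6, Lemmas 3.7, 3.8, Proposition 3.9) | The solution started at $0$ is a.s. bounded on a bounded time interval |
| A separate argument for $k\le0$ (Section 3.4) | One argument for all $k$ |

For a branching process $Z$ with mechanism $\psi$, it is classical that $e^{-\lambda_tZ_t}$ is a martingale when $\lambda'=\psi(\lambda)$. The main observation here is that competition allows us to add a term $\lambda^{1/\alpha}$ to this differential equation at bounded cost. Then $\lambda$ can start from $0$, and the initial state drops out of the estimate. Comparison with the lowest solution, used in Step 1 of Section 3, is a standard device for ordered Markov processes; see [9].

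From [1] we take only the existence of the process named in the theorem. The proof is in Sections 2 and 3. For completeness, the appendix gives the standard pathwise uniqueness argument in the form we use.

## 2. A coalescence lemma

In this section we drop the index $i$, assume $\alpha>1$ and (G), and allow any filtration for which $W$ and $N$ are a white noise and a Poisson measure as above. Set

$$
h(\ell)=\ell^{1/\alpha}+\tfrac12\psi(\ell),\qquad T=\int_0^\infty\frac{d\ell}{h(\ell)} .
$$

Then $T<\infty$: the integral converges at $0$ because $\alpha>1$, and at $\infty$ by (G).

Fix a constant $R\ge0$ and an adapted càdlàg process $r\le R$. Let $U,V$ be two nonnegative solutions, with arbitrary random initial values and the same noise, of

$$
dU_t=\big(r_tU_t-bU_t^\alpha+\gamma\big)\,dt+dM_t(U).\tag{2}
$$

The difference $\Delta=U-V$ is driven only by the noise with $u$ between $U_{t-}$ and $V_{t-}$, an interval of length $|\Delta_{t-}|$. So $\Delta$ has:

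- drift $r_t\Delta_t-b(U_t^\alpha-V_t^\alpha)$;
- continuous quadratic variation $2\sigma|\Delta_t|\,dt$;
- compensated jumps of size $\xi$, *directed away from $0$*, at rate $|\Delta_{t-}|\,n(d\xi)$.

Because of the direction of its jumps, $\Delta$ cannot change sign without hitting $0$. By pathwise uniqueness (see the appendix), it then stays at $0$. Thus, almost surely,

$$
\text{two solutions never cross, and they stay together once they meet.}\tag{3}
$$

**Lemma.** *There is a constant $p(R)>0$, depending only on $R,b,\alpha,\psi$, such that any two solutions of (2) on $[0,T]$ satisfy*

$$
\mathbb P(U_T=V_T)\ge p(R).
$$

**Proof.** Define $\lambda:[0,T)\to[0,\infty)$ by $\int_0^{\lambda_t}d\ell/h(\ell)=t$. Then $\lambda$ is $C^1$, and

$$
\lambda_0=0,\qquad \lambda_t'=h(\lambda_t),\qquad \lambda_t\to\infty\ \text{ as }t\uparrow T .
$$

Since $\psi$ is convex with $\psi(0)=0$, the ratio $\psi(\ell)/\ell$ is nondecreasing, and (G) forces it to tend to $\infty$. Choose $L>0$ with $\psi(\ell)\ge2R\ell$ for $\ell\ge L$, and put $K=1+RL^{1-1/\alpha}$. As $\psi\ge0$,

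$$
h(\ell)+R\ell-\psi(\ell)=\ell^{1/\alpha}+R\ell-\tfrac12\psi(\ell)\le K\ell^{1/\alpha}\qquad\text{for all }\ell\ge0.\tag{4}
$$

Let $c=\sup_{v\ge0}(Kv-bv^\alpha)$, which is finite because $\alpha>1$.

By (3), the gap $D=|\Delta|$ equals $\operatorname{sgn}(\Delta_0)\,\Delta$. Its drift is therefore

$$
\beta_t=r_tD_t-b\,|U_t^\alpha-V_t^\alpha|\le RD_t-bD_t^\alpha .
$$

Put $F_t=e^{-\lambda_tD_t}$. By Itô's formula, on $[0,T)$,

$$
dF_t=F_t\Big[\big(\psi(\lambda_t)-\lambda_t'\big)D_t-\lambda_t\beta_t\Big]dt+d(\text{local martingale}).
$$

By (4), with $v=\lambda_t^{1/\alpha}D_t$, the expression in square brackets is at least

$$
b\lambda_tD_t^\alpha-\big(h(\lambda_t)+R\lambda_t-\psi(\lambda_t)\big)D_t\ \ge\ bv^\alpha-Kv\ \ge\ -c .
$$

So $e^{ct}F_t$ is a bounded local submartingale, hence a submartingale. Since $\lambda_0=0$, it starts from $1$ whatever $D_0$ is. Therefore

$$
\mathbb E\,e^{-\lambda_tD_t}\ge e^{-cT},\qquad t<T .
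$$

Let $t\uparrow T$. Almost surely there is no jump at the fixed time $T$, so $D_t\to D_T$, and $e^{-\lambda_tD_t}\to0$ on $\{D_T>0\}$. Bounded convergence gives $\mathbb P(D_T=0)\ge e^{-cT}=:p(R)$. ∎

## 3. Proof of the theorem

Let $T_i$ and $p_i(\cdot)$ be the time and the bound of Section 2 for species $i$. Put

$$
S=T_1+T_2,\qquad q=p_1(|a_1|).
$$

Let $X^0$ be the solution of the first equation of (1) started at $0$. Its paths are càdlàg, so we can fix $m<\infty$ with

$$
\mathbb P\Big(\sup_{t\le S}X^0_t>m\Big)\le q/2 .
$$

Now let $(X,Y)$ and $(X',Y')$ solve (1), with the same noise as $X^0$, from arbitrary points $z=(x,y)$ and $z'=(x',y')$. By symmetry we may assume $x\ge x'$. The constants $S,q,m$ do not depend on $z,z'$.

**Step 1: the first species.** The processes $X^0,X',X$ solve (2) with $r\equiv a_1$. By (3), $X^0\le X'\le X$. By the lemma, $X_{T_1}=X^0_{T_1}$ with probability at least $q$. In that case all three processes agree from time $T_1$ on. Hence the event

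$$
A=\big\{X_t=X'_t\le m\ \text{ for all }t\in[T_1,S]\big\}
$$

has probability at least $q/2$.

**Step 2: the second species.** Let $\mathbb Q=\mathbb P(\,\cdot\mid A)$. The event $A$ depends only on $(W_1,N_1)$, and the increments of $(W_2,N_2)$ after any time $t$ are independent of $\mathcal F_t\vee\sigma(W_1,N_1)$. So under $\mathbb Q$, the noises $W_2,N_2$ are still $(\mathcal F_t)$-noises with the same joint law. Since $\mathbb Q\ll\mathbb P$, the stochastic integrals against them are unchanged.

Thus, under $\mathbb Q$, both $Y$ and $Y'$ solve (2) on $[T_1,S]$, with the same rate

$$
r_t=a_2+kX_t\le R:=|a_2|+|k|m .
$$

This interval has length $T_2$, so the lemma gives $\mathbb Q(Y_S=Y'_S)\ge p_2(R)$. Therefore

$$
\mathbb P\big((X_S,Y_S)=(X'_S,Y'_S)\big)\ge\varepsilon:=\tfrac12\,q\,p_2(R)\in(0,\tfrac12],
$$

and the coupling inequality yields

$$
\|\delta_zP_S-\delta_{z'}P_S\|\le2(1-\varepsilon)\qquad\text{for all }z,z'\in\mathbb R_+^2.\tag{5}
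$$

**Step 3: the Doeblin–Dobrushin contraction.** For probability measures $\mu\ne\nu$, write $\mu-\nu=\frac12\|\mu-\nu\|(\eta_+-\eta_-)$, where $\eta_\pm$ are probability measures. Integrating (5) against $\eta_+\otimes\eta_-$ gives

$$
\|\mu P_S-\nu P_S\|\le(1-\varepsilon)\|\mu-\nu\| .
$$

The probability measures form a complete metric space under $\|\cdot\|$, so $P_S$ has a unique fixed point $\pi$. For every $t$, the measure $\pi P_t$ is also a fixed point of $P_S$, so $\pi P_t=\pi$. Hence $\pi$ is the unique stationary distribution, and

$$
\|\mu P_t-\pi\|\le2(1-\varepsilon)^{\lfloor t/S\rfloor}\le4e^{-\varepsilon t/S}
$$

for all $\mu$ and all $t\ge0$. ∎

## Appendix: solutions of (2) stay together once they meet

This is the argument of Yamada and Watanabe [10]. Replacing $V$ by $U$ before their first meeting gives another solution of (2). So it suffices to show that $\Delta_0=0$ implies $\Delta\equiv0$.

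For $\ell\ge1$, let $f_\ell(z)=|z|-(1-e^{-\ell|z|})/\ell$. This function is nonnegative and $C^2$, and it tends to $|z|$ uniformly as $\ell\to\infty$. Also $\psi(\ell)\le B\ell^2$ for $\ell\ge1$, where $B=\sigma+\int(\xi\wedge\xi^2)\,n(d\xi)$. By Itô's formula and the description of $\Delta$ preceding (3), the drift of $f_\ell(\Delta)$ is at most

$$
R|\Delta|+\frac{\psi(\ell)}{\ell}\,|\Delta|\,e^{-\ell|\Delta|}\ \le\ R|\Delta|+B\,\ell|\Delta|\,e^{-\ell|\Delta|}.
$$

Let $\rho=\inf\{t:|\Delta_t|>j\}$. Localization and Fatou's lemma give

$$
\mathbb E f_\ell(\Delta_{t\wedge\rho})\le\mathbb E\int_0^{t\wedge\rho}\Big(R|\Delta_s|+B\,\ell|\Delta_s|\,e^{-\ell|\Delta_s|}\Big)ds .
$$

The second term of the integrand is at most $B$ and tends to $0$ pointwise as $\ell\to\infty$. Hence $g(t)=\mathbb E|\Delta_{t\wedge\rho}|$ satisfies both $g(t)\le Rjt$ and $g(t)\le R\int_0^tg(s)\,ds$. Gronwall's lemma gives $g\equiv0$. Letting $j\to\infty$ and using right-continuity, we get $\Delta\equiv0$ almost surely. ∎
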